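\documentclass[prb,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Exact results for the logarithmic piezoresistivity of
tunneling-percolation networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In conductor-insulator composites with a nonuniversal transport exponent $t$,
the piezoresistive factor $\Gamma$ diverges logarithmically at the percolation
threshold $p_c$. The tunneling-percolation theory of this effect rests on the
formal differentiation of a scaling law, and the constant term $\Gamma_0$ has
only been estimated. We derive the logarithmic law on the square lattice from
Kirchhoff's equations, with no scaling assumption. Let $\beta$ be twice the mean
tunneling gap in units of the tunneling length. Once $\beta$ exceeds a fixed
value, expected to be $8/3$, we prove that
$\Gamma=\beta\ln[p/(p-p_c)]+O(1/\beta)$, uniformly in the bond concentration
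$p>p_c$. In any dimension we prove that $\Gamma\le\beta/(1-\beta)$ for
$\beta<1$. We also show that the accepted power law for the conductivity implies
an upper bound on $\Gamma_0$, which the effective medium approximation
saturates. On the cubic lattice it gives
$\Gamma_0\le-1.27\,dt/d\varepsilon$ throughout the nonuniversal regime, where
$\varepsilon$ is the strain. This excludes the published Monte Carlo estimate
$-0.6\,dt/d\varepsilon$.
\end{abstract}

\maketitle

\section{introduction}

Conducting grains dispersed in an insulator begin to carry current at a
percolation threshold, above which the conductivity grows as a power $t$ of the
excess concentration. Standard theory gives $t=t_0\simeq2$ in three dimensions,
but many composites show larger values. In Balberg's tunneling-percolation
model\cite{balb} the cause is a broad distribution of tunneling gaps, which makes
$t$ depend on the mean gap. Vionnet-Menot {\it et al.}\cite{source} tested this
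idea by straining RuO$_2$-glass resistors. The piezoresistive factor $\Gamma$ was
nearly constant when $t\simeq t_0$. When $t>t_0$ it diverged logarithmically at
the threshold, with a negative constant term $\Gamma_0$.

The theory behind this test has two weak points. The logarithm is obtained by
differentiating an asymptotic power law with respect to strain, although a small
remainder need not have a small derivative. This step has been checked on the
Bethe lattice and, numerically, on the square lattice.\cite{grima03} Moreover,
the sign of $\Gamma_0$ comes from an effective medium approximation (EMA) and
from Monte Carlo calculations,\cite{source} which give different magnitudes.

Later work has addressed other questions. In continuum models the nonuniversal
exponent can be an apparent one, which returns to $t_0$ close to the
threshold.\cite{grima06,johner} On the rigorous side, the conductivity is known
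to have a thermodynamic limit.\cite{fagg} For identical bonds, the resistance
exponent has been shown to exist on the triangular lattice,\cite{dmmy} and
$t_0=3$ has been proved in high dimensions.\cite{ghl} To our knowledge, no
published result controls the strain derivative near the threshold of a
finite-dimensional lattice.

In this paper we treat $\Gamma$ as an average over the dissipated power and
determine where that power is dissipated. On the square lattice this proves the
logarithmic law for large mean gaps, with its coefficient, its constant term and
a remainder uniform in the concentration. In any dimension it gives bounds that
the EMA saturates. Section~\ref{models} recalls the model. Section~\ref{piezo}
derives the general bounds and Sec.~\ref{square} treats the square lattice.
Section~\ref{compare} compares the results with those of Ref.~\onlinecite{source},
and the last section lists what remains open.

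\section{Models of nonuniversality}
\label{models}

Each bond of a $D$-dimensional cubic lattice is occupied with probability $p$.
An occupied bond has conductance $g=e^{-2(r-\Phi)/\xi}$, where $\xi$ is the
tunneling length and the gap $r-\Phi$ is exponentially distributed with mean
$a-\Phi$. Then $g$ has the Kogut-Straley density\cite{kogut}
$(1-\alpha)g^{-\alpha}$ on $(0,1)$, with
\begin{equation}
\beta\equiv\frac{1}{1-\alpha}=\frac{2(a-\Phi)}{\xi}.
\end{equation}
We generate all $p$ and $\beta$ from independent numbers $\omega_e$, uniform on
$[0,1]$, by setting
\begin{equation}
\label{model}
g_e=U_e^{\beta},\qquad U_e=(1-\omega_e/p)_+ ,
\end{equation}
where $(\cdot)_+$ is the positive part.

Let $G$ be the conductance of a sample of side $N$, and let $\E$ denote the
disorder average. For $p>p_c$, $\Sigma_N=N^{2-D}\E G$ tends to the homogenized
conductivity $\Sigma>0$.\cite{fagg} With $\delta=p-p_c$, its accepted critical
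behavior is\cite{straley82,machta,stenull}
\begin{equation}
\label{scaling}
\Sigma\simeq\Sigma_0(\beta)\,\delta^{\,t},\qquad
t=\max(t_0,\,y+\beta),\qquad y=(D-2)\nu ,
\end{equation}
where $\nu$ is the correlation-length exponent and the ratio of the two sides
tends to one as $\delta\to0$.

As in Ref.~\onlinecite{source}, an isotropic strain $\varepsilon$ multiplies all
gaps by $1+\varepsilon$, so that
\begin{equation}
\Gamma=-\frac{d\ln\Sigma}{d\varepsilon}=-\beta\,\partial_\beta\ln\Sigma .
\end{equation}
In the nonuniversal regime $t>t_0$, formal differentiation of
Eq.~(\ref{scaling}) gives the law proposed in
Refs.~\onlinecite{source} and \onlinecite{grima03}:
\begin{equation}
\label{formal}
\Gamma\simeq\Gamma_0-\frac{dt}{d\varepsilon}\ln\delta,\qquad
\frac{dt}{d\varepsilon}=\beta,\qquad
\Gamma_0=-\beta\frac{d\ln\Sigma_0}{d\beta}.
\end{equation}

We shall also refer to critical path analysis.\cite{ahl} Put $x=p_c-\omega$, and
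write $\Sigma[g]$ for the conductivity of the lattice with bond conductances
$g(x_e)$. The refined form of that analysis\cite{ledoussal,tyc} predicts
\begin{equation}
\label{cpa}
\Sigma[e^{x/s}]\propto s^{\,y}\qquad(s\to0).
\end{equation}
It also suggests that the network (\ref{model}) is governed by its critical
conductance $g_c=(\delta/p)^\beta$. The leading terms found below agree with
this heuristic picture. Our contribution is their derivation and the control of
the corrections.

\section{theory of piezoresistivity}
\label{piezo}

Consider any finite network of bonds (\ref{model}), with unit voltage between
two electrodes. Its conductance is $G=\min\sum_eg_ev_e^2$, where $v_e$ is the
voltage drop on $e$. The power dissipated in $e$ is $P_e=g_ev_e^2$. We define the
dissipation average of a bond variable $f$ by
\begin{equation}
\label{average}
\langle f\rangle=\frac{\E\sum_eP_ef_e}{\E G}.
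\end{equation}
Since $G$ is a minimum, $\partial G/\partial\ln g_e=P_e$, which is Cohn's
theorem.\cite{cohn} Differentiating Eq.~(\ref{model}) in $\beta$, and for
$\beta>1$ in $p$, we obtain for the finite network
\begin{equation}
\label{sum}
\Gamma=\beta\langle\ln(1/U)\rangle,\qquad
m\equiv\langle1/U\rangle=1+\frac p\beta\,\partial_p\ln\Sigma_N .
\end{equation}
The responses to strain and to concentration are thus two averages over the same
distribution.

That distribution has a special form. By Th\'evenin's theorem, the rest of the
network acts on $e$ as a source of voltage $\hat v_e$ and internal resistance
$R_e$, both independent of $\omega_e$. Hence
$P_e=\hat v_e^2g_e/(1+R_eg_e)^2$, with $P_e=0$ if $R_e=\infty$. On an occupied
bond $U_e$ is uniform. The distribution of $U$ under Eq.~(\ref{average}) is
therefore a mixture, over $R\ge0$, of the normalized densities
\begin{equation}
k_R(U)\propto\frac{U^\beta}{(1+RU^\beta)^2},\qquad0<U<1 .
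\end{equation}
We denote their averages by $\langle\cdot\rangle_R$. A linear inequality that
holds for every $R$ holds for every network.

\subsection{bounds in any dimension}

The ratio $k_R/U^{\beta}$ is nonincreasing in $U$, while $k_R/U^{-\beta}$ is
increasing. Since $\ln(1/U)$ decreases, its average under $k_R$ lies between its
averages under the densities proportional to $U^{\beta}$ and $U^{-\beta}$. These
are $1/(1+\beta)$ and, if $\beta<1$, $1/(1-\beta)$. Thus
\begin{equation}
\label{bounded}
\frac{\beta}{1+\beta}\le\Gamma\le\frac{\beta}{1-\beta}\qquad(\beta<1)
\end{equation}
for every $p$, lattice and size. After integration in $\beta$ the bounds pass to
$N\to\infty$. In particular, $\Gamma$ cannot diverge when $\alpha<0$.

Now let $\beta>1$ and $W=R^{1/\beta}U$. As $R\to\infty$, the density of $W$ tends
to a multiple of $W^\beta/(1+W^\beta)^2$ on $(0,\infty)$. The averages of $1/W$
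and $\ln W$ converge as well, uniformly for $\beta$ in compact subsets of
$(1,\infty)$. With
\begin{equation}
J(k)=\int_0^\infty\frac{W^{\beta+k-1}\,dW}{(1+W^\beta)^2}
=\frac{\pi k/\beta^2}{\sin(\pi k/\beta)},
\end{equation}
the difference $\ln\langle1/U\rangle_R-\langle\ln(1/U)\rangle_R$ tends to
$\ln[J(0)/J(1)]+J'(1)/J(1)$. This limit equals
\begin{equation}
\label{Delta}
\Delta(\beta)=1-\frac\pi\beta\cot\frac\pi\beta
+\ln\Big(\frac\beta\pi\sin\frac\pi\beta\Big)
=\sum_{n\ge1}\Big(2-\frac1n\Big)\frac{\zeta(2n)}{\beta^{2n}}
\ge\frac{\pi^2}{6\beta^2}.
\end{equation}

Fix $\tau>0$, and choose $R_0$ so that the difference exceeds $\Delta-\tau$ for
$R\ge R_0$. Since $\ln z\le\mu z-1-\ln\mu$ for all $z,\mu>0$, we have for these
$R$
\begin{equation}
\langle\ln(1/U)\rangle_R\le\mu\langle1/U\rangle_R-1-\ln\mu-\Delta+\tau .
\end{equation}
For $R\le R_0$ the left side is bounded, so the inequality holds there too once
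$\mu$ is small. Averaging over $R$ gives
\begin{equation}
\label{tangent}
\Gamma/\beta\le\mu m-1-\ln\mu-\Delta(\beta)+\tau\qquad(0<\mu<\mu_0).
\end{equation}
Here $\mu_0$ depends on $\tau$ and on the compact range of $\beta$, but not on
the network or on $p$.

\subsection{the constant term on cubic lattices}
\label{constant}

In this subsection only, we assume Eq.~(\ref{scaling}) with $t=y+\beta$ on an
interval of values $\beta>1$. This is the assumption that defines $\Gamma_0$ in
Eq.~(\ref{formal}). We do not assume that the asymptotic relation can be
differentiated.

Move along the line $p=p_c+h\,t(\beta)$ with $h$ small, and take
$\mu=h\beta/p$. Equations (\ref{sum}) and (\ref{tangent}) give
\begin{equation}
\frac{d\ln\Sigma_N}{d\beta}=-\frac\Gamma\beta+\mu(m-1)
\ge1+\ln\mu+\Delta-\tau-\mu ,
\end{equation}
from which $m$ has dropped out. Integrate from $\beta_1$ to $\beta_2>\beta_1$ and
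let $N\to\infty$. At the end points
$\ln\Sigma=\ln\Sigma_0+t\ln(ht)+o(1)$ as $h\to0$, and the derivative of
$t\ln(ht)$ is $1+\ln(ht)$. Letting $h\to0$ and then $\tau\to0$, we find
\begin{equation}
\label{amplitude}
\ln\frac{\Sigma_0(\beta_2)}{\Sigma_0(\beta_1)}\ge
\int_{\beta_1}^{\beta_2}\Big[\ln\frac{\beta}{p_ct}+\Delta(\beta)\Big]d\beta .
\end{equation}
This inequality makes $\Sigma_0$ differentiable almost everywhere, and wherever
the derivative exists
\begin{equation}
\label{G0}
\Gamma_0\le\frac{dt}{d\varepsilon}
\Big[\ln\frac{p_c\,t}{\beta}-\Delta(\beta)\Big].
\end{equation}

The EMA saturates both upper bounds, because in it all bonds see the same $R$,
which diverges at $p_c$. Explicitly, the EMA of Ref.~\onlinecite{source} has
$p_c=1/3$. For $\beta<1$ it gives $\Sigma_0\propto1-\beta$, and hence
$\Gamma_0=\beta/(1-\beta)$. For $\beta>1$ it gives $t=\beta$ and
$\Sigma_0=\frac12[(3\beta/\pi)\sin(\pi/\beta)]^\beta$, and hence equality in
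Eq.~(\ref{G0}).

By Eq.~(\ref{Delta}), the bracket in Eq.~(\ref{G0}) is at most
$\ln p_c+y/\beta-\pi^2/(6\beta^2)\le\ln p_c+3y^2/(2\pi^2)$. The cubic lattice has
$p_c\simeq0.2488$ and $y=\nu\simeq0.88$, so that
\begin{equation}
\label{cubic}
\Gamma_0\le-1.27\,\frac{dt}{d\varepsilon}
\end{equation}
in the whole nonuniversal regime.

If Eq.~(\ref{cpa}) is also accepted, the behavior at large $\beta$ is determined.
By Eq.~(\ref{amplitude}), $p_c^\beta\beta^y\Sigma_0$ increases with $\beta$. It is
bounded, because $(1+x/\delta)_+^\beta\le e^{\beta x/\delta}$ implies
$\Sigma\le(\delta/p)^\beta\,\Sigma[e^{\beta x/\delta}]$. It therefore converges,
and
\begin{equation}
\label{growth}
\Sigma_0\simeq{\rm const}\times\beta^{-y}p_c^{-\beta}\qquad(\beta\to\infty).
\end{equation}

\section{the square lattice}
\label{square}

We now take $D=2$ and use neither Eq.~(\ref{scaling}) nor Eq.~(\ref{cpa}). Here
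$p_c=1/2$, and the labels $x_e$ are uniform on $[-1/2,1/2]$. Let $\pi_4(r,R)$ be
the probability, at $p_c$, that four alternating open and dual-open arms cross
the square annulus of radii $r$ and $R$. We write $c$ and $C$ for positive
constants, and $\asymp$ for equality up to such constants. We need three theorems
of planar percolation.\cite{kesten,nolin,dmt}
\begin{enumerate}
\item[(i)] $\pi_4(r,R)\asymp\pi_4(r,n)\,\pi_4(n,R)$ for $r\le n\le R$.
\item[(ii)] $\pi_4(r,R)\ge c\,(r/R)^{2-1/\bar\nu}$ for some finite
$\bar\nu\ge1$.
\item[(iii)] There is a nonincreasing correlation length $L(w)$, $0<w\le1/2$,
with $wL(w)^2\pi_4(1,L(w))\asymp1$. The probability that a path of bonds with
$x>w$ leads from a given box of radius $L(w)$ to distance $n$ is at most
$Ce^{-cn/L(w)}$.
\end{enumerate}
Any $\bar\nu>\nu=4/3$ is expected to satisfy (ii).

Our main result is the following. {\it For every $\beta_0>2\bar\nu$ there is a
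constant $C$ such that, for all $\beta\ge\beta_0$ and all $p_c<p\le1$, the
derivative $\Gamma$ exists and}
\begin{equation}
\label{main}
\Big|\,\Gamma-\beta\ln\frac{p}{p-p_c}\,\Big|\le\frac C\beta .
\end{equation}

It follows from an estimate on the dissipated power. Call a function $g(x)$
{\it admissible}, with parameters $0<s\le1/2$, $A\ge1$ and $\kappa>2\bar\nu$, if
\begin{equation}
\label{adm}
\min\{g(x),\,1/g(-x)\}\ge A^{-1}\max(1,x/s)^\kappa\qquad(x\ge-s).
\end{equation}
This condition is invariant under duality, $g(x)\to1/g(-x)$. Put the conductances
$g(x_e)$ on an $N\times N$ torus, apply a unit mean field $\mathbf e_1$, and let
$G$ in Eq.~(\ref{average}) be the total power. {\it If $g$ is admissible and
bounded away from $0$ and $\infty$, then for all $K\ge1$}
\begin{equation}
\label{tail}
\limsup_{N\to\infty}\big\langle\mathbf 1\{|\ln g|>\ln K\}\big\rangle
\le CK^{-\gamma},\qquad\gamma=1-2\bar\nu/\kappa .
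\end{equation}
In Eq.~(\ref{tail}) and in its proof, which occupies the next three subsections,
constants depend only on $A$, $\kappa$ and $\bar\nu$. In particular they do not
depend on $s$. We write $\ell=L(s)$.

\subsection{pivotal bonds and circuits}

Fix $w\ge s$. Call the bonds with $|x|\le w$ {\it free}, and declare any other
bond open if $x>0$ and closed otherwise. A bond $e$ is {\it $w$-pivotal} if, for
some choice of the states of the free bonds, four alternating arms join it to
distance $\ell$. This event is self-dual and does not involve $x_e$.

We shall use the following criterion. Suppose that $e$ lies on a self-avoiding
path of bonds with $x\ge-w$, and follow both halves of the path to distance
$\ell$. If no path with $x>w$ avoiding $e$ joins the halves within that distance,
then $e$ is $w$-pivotal. To see this, open the two halves and all bonds with
$x>w$, and close the rest.

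We claim that
\begin{equation}
\label{piv}
\Prob(e\mbox{ is $w$-pivotal})\le\frac{C}{s\ell^2}\,(w/s)^{2\bar\nu-1}.
\end{equation}
Estimates of this kind are known,\cite{dsv,gps} and the following induction is
modeled on Ref.~\onlinecite{gps}. We may assume $w\le1/2$. Let $q(r,R)$ be the
probability that four arms cross an annulus for some choice of the free bonds. By
(i) and (ii), there is a constant $C_1$ such that $C_1\pi_4(r,R)\ge1$ for
$R\le16r$, and $\pi_4(4r,R/4)\le C_1\pi_4(r,R)$ otherwise.

For $R>16r$, start from the critical configuration, in which the open bonds are
those with $x>0$. Create the arms by changing a minimal set of free bonds. If no
changed bond lies between radii $4r$ and $R/4$, the critical configuration has
four arms there. Otherwise let $f$ be such a bond, at distance $n$ from the
center. By minimality $f$ lies on an arm that cannot be rerouted around it. So
$f$ has four arms of its own up to distance $n/4$. Events in disjoint regions are
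independent, and therefore
\begin{equation}
q(r,R)\le C_1\pi_4(r,R)
+Cw\sum_{n=4r}^{R/4}n\,q(1,n/4)\,q(r,n/2)\,q(2n,R).
\end{equation}
Suppose that $q\le2C_1\pi_4$ for all the thinner annuli on the right. By
(i)--(iii), the last term is then at most
\[
C\pi_4(r,R)\,wR^2\pi_4(1,R)\le C\pi_4(r,R)\,[R/L(w)]^{1/\bar\nu}.
\]
Induction on $R-r$ gives $q\le2C_1\pi_4$ for $R\le c_0L(w)$, with $c_0$ a small
constant. The probability in Eq.~(\ref{piv}) is thus at most
$C\pi_4(1,L(w))\le C/[wL(w)^2]$. Since (i)--(iii) also give
$\ell\le CL(w)(w/s)^{\bar\nu}$, the claim follows.

Next put $\bar r(x)=A\max(1,x/s)^{-\kappa}$, which bounds $1/g(x)$ for $x\ge-s$.
We show that the annulus of radii $n$ and $2n$ contains a circuit around its
hole with
\begin{equation}
\label{circuit}
x_e\ge-s\mbox{ on every bond},\qquad\sum_e\bar r(x_e)\le(n/\ell)^3,
\end{equation}
except with probability $C\ell/n$. We may assume that $n/\ell$ is large. By (iii)
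and its dual, outside an event of probability $C(n/\ell)^2e^{-cn/\ell}$, the
middle third of the annulus contains a circuit with $x\ge-s$, and all clusters of
bonds with $x>s$ that meet it have diameter below $n/10$.

In the union of this circuit and these clusters, take the circuit around the hole
that minimizes $\sum_ee^{-Bx_e}$. Here $B$ is so large that each bond outweighs
all bonds of larger label together. Every bond $e$ of the minimizer is
$\max(x_e,s)$-pivotal. Otherwise the criterion provides a bypass of $e$ with
labels above $\max(x_e,s)$. The bypass lies in the same union and preserves the
winding number, so it yields a circuit of smaller weight. By Eq.~(\ref{piv}), the
mean of $\sum_e\bar r(x_e)$ is therefore at most
\begin{equation}
\frac{Cn^2}{s\ell^2}\int_{-s}^{\infty}\max(1,x/s)^{2\bar\nu-1-\kappa}\,dx
\le C(n/\ell)^2 .
\end{equation}
Markov's inequality gives Eq.~(\ref{circuit}). The dual statement provides a dual
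circuit whose bonds have total conductance at most $(n/\ell)^3$.

\subsection{local fields}

The voltage and current in a bond are correlated with the labels around it. We
now show that this correlation costs only a constant factor. Let $g$ be
admissible, positive and finite. To keep the power bounded when some conductances
become very large, we drive the torus through a source of finite conductance:
\begin{equation}
\label{source}
\mathcal W=\min_{\mathbf F,\varphi}\Big[\sum_eg_ev_e^2
+N^3|\mathbf F-\mathbf e_1|^2\Big]\le N^3,\qquad v_e=F_e+\nabla_e\varphi .
\end{equation}
Here $\varphi$ is periodic and $F_e$ is the component of the mean field along
$e$. Lifted to the plane, $v$ is the gradient of a potential $V$, and the current
$i=gv$ is the rotated gradient of a stream function $H$. Both obey the maximum
principle. Let $\bar P=N^{-2}\E\sum_eg_ev_e^2$.

Fix a bond $e$. Let $Q_k$ be the box of radius $4^k\ell$ around it, and let
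$k_*$ be the largest $k$ with $4^k\ell\le N/4$. Let $\mathcal E_k$ be the power
dissipated in $Q_k$, so that $\E\mathcal E_k\le C16^k\ell^2\bar P$ by translation
invariance. Define
\begin{equation}
I_k=\mathcal W(Q_k\mbox{ short-circuited})-\mathcal W(Q_k\mbox{ removed}).
\end{equation}
This is independent of the labels in $Q_k$. Monotonicity, and the use of $v$ as a
trial field with $Q_k$ removed, give
$\mathcal E_k\le I_k\le I_{k+1}\le N^3$.

Split $Q_{k+1}\setminus Q_k$ into two annuli of ratio two. Call scale $k$
{\it good} if each contains a circuit and a dual circuit of the type
(\ref{circuit}). Their resistances and conductances, respectively, are at most
$\rho_k=8\cdot64^k$. Different scales are independent, and scale $k$ is bad with
probability at most $b_k=\min(1,C4^{-k})$, where $C\ge1$.

Let scale $k$ be good. By the Cauchy-Schwarz inequality, $V$ and $H$ oscillate by
at most $(\rho_k\mathcal E_{k+1})^{1/2}$ along the outer circuit and the outer
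dual circuit, respectively. By the maximum principle the same holds inside them.
In particular,
\begin{equation}
\label{pointwise}
v_e^2+i_e^2\le2\rho_kI_{k+1}.
\end{equation}

Let $\chi$ equal $V$ minus its value at the center inside the inner dual circuit,
and zero outside. The trial field $v-\nabla\chi$ vanishes on $Q_k$. So
short-circuiting $Q_k$ raises $\mathcal W$ by at most
$\sum g(\nabla\chi)^2\le(1+\rho_k^2)\mathcal E_{k+1}$. Cutting off $H$ in the same
way along the inner circuit gives a circulation $j$ that equals $i$ on $Q_k$. By
Thomson's principle with the trial current $i-j$, removing $Q_k$ lowers
$\mathcal W$ by at most $\sum j^2/g\le(1+\rho_k^2)\mathcal E_{k+1}$.

Hence $I_k\le4\rho_k^2\mathcal E_{k+1}$ on a good scale. On a bad scale we use
$I_k\le I_{k+1}$, and $I_{k+1}$ is independent of that event. Thus
\begin{equation}
\E I_k\le C\rho_k^2\,16^k\ell^2\bar P+b_k\,\E I_{k+1}\qquad(k<k_*).
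\end{equation}
The products $B_k=b_0\cdots b_{k-1}$ are at most $Ce^{-ck^2}$. Iteration gives
\begin{equation}
\label{iterate}
B_k\,\E I_k\le C\ell^2\bar P\sum_{n\ge k}B_n\rho_n^2\,16^n+B_{k_*}N^3 .
\end{equation}

Let $\Omega$ be the event that every bond of the torus has a good scale below
$k_*$. Both $B_{k_*}$ and $\Prob(\Omega^c)\le2N^2B_{k_*}$ vanish faster than any
power of $N$. Let $X\ge0$ depend only on the labels in $Q_0$. Apply
Eq.~(\ref{pointwise}) at the first good scale, and use independence,
$B_k\le4^kB_{k+1}$ and Eq.~(\ref{iterate}). This yields
\begin{equation}
\label{decouple}
\E\big[X(v_e^2+i_e^2);\Omega\big]\le\E X\sum_{k<k_*}2\rho_kB_k\,\E I_{k+1}
\le C\,\E X\,\ell^2\,[\bar P+o(1)].
\end{equation}
The term $o(1)$ vanishes as $N\to\infty$, uniformly over admissible $g$ with given
$s$, $A$ and $\kappa$.

\subsection{distribution of the dissipated power}

Let $g$ be as in Eq.~(\ref{tail}). We may take $K\ge A$ large, since otherwise
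the bound is trivial. Call a bond {\it strong} if $g>K$ and {\it weak} if
$g<1/K$, and put $u=s(AK)^{1/\kappa}$. By Eq.~(\ref{adm}), strong bonds have
$x>s$, and all bonds with $x>u$ are strong. Likewise weak bonds have $x<-s$, and
all bonds with $x<-u$ are weak.

We compare the network with a second one, in which $g'=ge^{Mx}$ on strong and weak
bonds and $g'=g$ elsewhere. It is admissible with the same parameters. Primes
refer to its solution of Eq.~(\ref{source}). On $\Omega$, which does not depend
on $M$, Eq.~(\ref{pointwise}) bounds $v'$ and $i'$ uniformly in $M$. As
$M\to\infty$, therefore, $v'\to0$ on strong bonds and $i'\to0$ on weak bonds.

The comparison uses the hypercircle argument of Prager and Synge.\cite{prager}
Subtracting the two stationarity conditions gives
$\sum(i-i')(v-v')=-N^3|\mathbf F-\mathbf F'|^2\le0$. In the norm
$\|f\|^2=\sum gf^2$ it follows that
\begin{equation}
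\|v-v'\|^2+\|i'/g-v\|^2\le\|i'/g-v'\|^2\le
Y\equiv\sum_{\rm strong}\frac{i'^2}{g}+\sum_{\rm weak}gv'^2 .
\end{equation}
Let $T$ be the power in the strong and weak bonds of the original network. On
$\Omega$, up to terms that vanish as $M\to\infty$,
\begin{equation}
\label{TY}
T\le Y,\qquad\sum g'v'^2\le2\|v\|^2+2Y .
\end{equation}

Only pivotal bonds contribute to $Y$ in this limit. Suppose that $e$ is strong
and that $i'_e$ does not tend to zero. Pass to a subsequence along which all
currents converge and $i'_e$ has a nonzero limit. The limiting current is
conserved, so we can follow it forward and backward from $e$ in the plane. For
large $M$, $V'$ is strictly monotone along any finite part of this path. The path
is thus self-avoiding and reaches distance $\ell$ at both ends. It contains no
weak bond, so its labels are at least $-u$.

If a path of bonds $f$ with $x_f>\max(x_e,u)$ joined its two halves, the
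monotonicity of $V'$ would give $|i'_e|/g'_e\le\sum_f|i'_f|/g'_f$. But
$g'_e/g'_f\to0$, which forces $i'_e\to0$. Hence $e$ is $\max(x_e,u)$-pivotal.
The dual argument applies to a weak bond on which $v'$ does not tend to zero.

Define $X_e=\min(g_e,1/g_e)$ if $e$ is strong or weak and
$\max(|x_e|,u)$-pivotal, and $X_e=0$ otherwise. We have shown that
$Y\le\sum_eX_e(v_e'^2+i_e'^2)$ on $\Omega$, again up to terms that vanish as
$M\to\infty$. By Eqs.~(\ref{adm}) and (\ref{piv}),
\begin{equation}
\E X_e\le\frac{C}{s\ell^2}\int_s^\infty
\min\Big[\frac1K,A\Big(\frac sx\Big)^\kappa\Big]
\Big[\frac{\max(x,u)}{s}\Big]^{2\bar\nu-1}dx
\le\frac{C(u/s)^{2\bar\nu}}{K\ell^2}\le\frac{CK^{-\gamma}}{\ell^2}.
\end{equation}
Apply Eq.~(\ref{decouple}) to the primed network. The factors $\ell^2$ cancel,
and bounded convergence in $M$ together with Eq.~(\ref{TY}) gives
\begin{equation}
N^{-2}\E[Y;\Omega]\le CK^{-\gamma}\bar P'+o(1),\qquad
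\bar P'\le2\bar P+2N^{-2}\E[Y;\Omega]+o(1).
\end{equation}
Here $M\to\infty$ is taken before $N\to\infty$, and on $\Omega^c$ we have bounded
all powers by $N^3$. For large $K$ these two inequalities imply
$N^{-2}\E T\le CK^{-\gamma}\bar P+o(1)$.

It remains to remove the source. For the original network
$\mathcal W\le N^2\max g$, so $|\mathbf F-\mathbf e_1|^2=O(1/N)$. The field $v$
is linear in $\mathbf F$, and so differs from the solution with
$\mathbf F=\mathbf e_1$ by a field of squared norm $O(N)$. The total power is at
least of order $N^2\min g$. This proves Eq.~(\ref{tail}).

\subsection{the logarithmic law}

We use three standard properties of $\Sigma[g]$. For $g$ bounded away from $0$
and $\infty$, it is the limit of the torus conductivities
$\Sigma_N$,\cite{caputo} and it obeys the duality relation
$\Sigma[g]\,\Sigma[1/g]=1$.\cite{marchant,straley77} For any bounded $g$ it is
given by a variational formula,\cite{fagg} as an infimum of expressions linear in
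$g$. It is therefore continuous when $g$ decreases uniformly to a limit.

Put $s=\delta/\beta$ and, at this fixed $s$, define
\begin{equation}
g_\theta(x)=(1+\theta x/s)_+^{1/\theta},\qquad g_0(x)=e^{x/s},\qquad
f(\theta,\lambda)=\ln\Sigma[g_\theta^\lambda].
\end{equation}
The conductances (\ref{model}) are $(\delta/p)^\beta g_{1/\beta}$, and strain
raises them to the power $\lambda=1+\varepsilon$. Hence
\begin{equation}
\label{split}
\Gamma=\beta\ln(p/\delta)-\partial_\lambda f(1/\beta,1).
\end{equation}
Since $x$ and $-x$ have the same distribution, duality gives $f(0,\lambda)=0$.

For $0\le\theta\le1/\beta_0$ we have $g_{1/\beta_0}\le g_\theta\le g_0$. Choose
$\lambda_0<1$ with $\kappa=\lambda_0\beta_0>2\bar\nu$. Then
$(g_\theta+\eta)^\lambda$ is admissible for $\lambda_0\le\lambda\le2$ and
$0<\eta\le(2s)^{\beta_0}$, with $A$ depending only on $\beta_0$. Let
$z=\ln(g_\theta+\eta)$. Summing Eq.~(\ref{tail}) over dyadic $K$ gives
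\begin{equation}
\label{moment}
\limsup_{N\to\infty}\big\langle e^{\gamma\lambda|z|/2}\big\rangle\le C .
\end{equation}

Suppose that the logarithms $\psi_e$ of the conductances depend on two
parameters. Let $\Pi$ be the projection on periodic gradients, orthogonal for the
scalar product $(\cdot,\cdot)$ weighted by the conductances. Kirchhoff's
equations give $\partial_2v=-\Pi(v\,\partial_2\psi)$, and so
\begin{equation}
\partial_1\partial_2G=\sum_eP_e\,\partial_1\partial_2\psi_e
+\big(v\,\partial_1\psi,\,(1-2\Pi)\,v\,\partial_2\psi\big).
\end{equation}
The operator $1-2\Pi$ is an isometry, and
$\partial_1\ln\Sigma_N=\langle\partial_1\psi\rangle$. Therefore
\begin{equation}
\label{second}
|\partial_1\partial_2\ln\Sigma_N|\le\langle|\partial_1\partial_2\psi|\rangle
+2\langle(\partial_1\psi)^2\rangle^{1/2}\langle(\partial_2\psi)^2\rangle^{1/2}.
\end{equation}

We apply this to $\psi=\lambda z$. With $z_0=\ln g_\theta$ one finds
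\[
|\partial_\theta z_0|=\frac{e^{-\theta z_0}-1+\theta z_0}{\theta^2}
\le\frac12z_0^2e^{\theta|z_0|}.
\]
Also $\partial_\theta z=e^{-(z-z_0)}\partial_\theta z_0$ and
$|z_0|\le|z|+(z-z_0)$. Since $\theta\le1/2$, it follows that
$|\partial_\theta z|\le C(1+z^2)e^{\theta|z|}$. By Eqs.~(\ref{moment}) and
(\ref{second}), as $N\to\infty$ the first two $\lambda$ derivatives of
$\ln\Sigma_N$ are bounded by $C$. So is the mixed derivative when
$\theta\le\theta_1=\gamma\lambda_0/8$.

At fixed $\eta$ all these derivatives are bounded uniformly in $N$. We may thus
integrate the bounds, let $N\to\infty$, and then let $\eta\to0$. It follows that
$f$ is differentiable in $\lambda$ with $|\partial_\lambda f|\le C$, and that
\begin{equation}
|f(\theta,\lambda)-f(\theta,1)-f(0,\lambda)+f(0,1)|\le C\theta|\lambda-1|
\qquad(\theta\le\theta_1).
\end{equation}
Because $f(0,\lambda)=0$, we get $|\partial_\lambda f(\theta,1)|\le C\theta$ for
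$\theta\le\theta_1$. For $\theta>\theta_1$ the same bound follows from
$|\partial_\lambda f|\le C$. With Eq.~(\ref{split}), this proves
Eq.~(\ref{main}).

The bound $|\partial_\lambda f|\le C$ used only admissibility, so it extends to
other gap distributions. Let $r_c-\Phi$ be the median gap, with absent bonds
counted as infinite gaps. Suppose that the gaps have a bounded density which is
bounded away from zero near the median. For small $\xi$, $g/g_c$ is then
admissible with $s$ proportional to $\xi$, and
\begin{equation}
\Gamma=2(r_c-\Phi)/\xi+O(1).
\end{equation}

\section{comparison with simulations and experiment}
\label{compare}

On the square lattice, Eq.~(\ref{main}) confirms Eq.~(\ref{formal}), with
coefficient $\beta$ and constant term $-\beta\ln2+O(1/\beta)$. If the amplitude
$\Sigma_0$ exists, Eq.~(\ref{G0}) with $y=0$ gives
$\Gamma_0\le-\beta\ln2-\pi^2/(6\beta)$. In that case the order of the remainder
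in Eq.~(\ref{main}) cannot be improved.

On the cubic lattice, the Monte Carlo data of Ref.~\onlinecite{source} were
fitted by $\Sigma_0\propto b^t$ with $b=1.9\pm0.1$, which corresponds to
$\Gamma_0\simeq-0.6\,dt/d\varepsilon$. The sign is right, but the value violates
Eq.~(\ref{cubic}), which rests on the same scaling law. Any such fit must have
$b>3.5$, and Eq.~(\ref{growth}) gives $b=1/p_c\simeq4.02$ asymptotically. The
likely source of the discrepancy is the conversion of finite-size data at $p_c$
into $\Sigma_0$ through a shifted threshold that does not depend on $\alpha$.
Finite-size scaling fixes the exponent in that conversion, but not the ratio of
amplitudes.

The measurements of Ref.~\onlinecite{source} gave
$\Gamma_0=-(1.9\pm0.5)\,dt/d\varepsilon$. The negative sign is the one that
Eq.~(\ref{cubic}) requires at every nonuniversal $\alpha$. The magnitude is not a
sharp test. The data are plotted against volume fraction, and the unknown factor
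that converts it to $p-p_c$ shifts $\Gamma_0$ by a multiple of
$dt/d\varepsilon$.

\section{conclusions}

We have derived the logarithmic piezoresistive law of the tunneling-percolation
model on the square lattice. The power is dissipated in bonds whose conductance
is within a bounded factor of the critical one, up to power-law tails. As a
result $\Gamma=\beta\ln[p/(p-p_c)]+O(1/\beta)$ at all concentrations. In any
dimension $\Gamma$ is bounded for $\alpha<0$, and the EMA saturates our upper
bounds on both sides of $\alpha=0$.

Two gaps remain. The square-lattice proof needs $\beta>2\bar\nu$, which for
$\nu=4/3$ means $\alpha>5/8$. It does not reach the expected crossover at
$\alpha_c\simeq0.24$. In three dimensions, Eqs.~(\ref{bounded}) and
(\ref{tangent}) are unconditional, but Eq.~(\ref{cubic}) assumes the power law
(\ref{scaling}), and Eq.~(\ref{growth}) also assumes Eq.~(\ref{cpa}). A
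three-dimensional analogue of Eq.~(\ref{main}) would require substitutes for the
arm estimates and circuits used in Sec.~\ref{square}.

\begin{thebibliography}{99}

\bibitem{balb} I. Balberg, Phys. Rev. Lett. {\bf 59}, 1305 (1987).

\bibitem{source} S. Vionnet-Menot, C. Grimaldi, T. Maeder, S. Str\"assler, and
P. Ryser, Phys. Rev. B {\bf 71}, 064201 (2005); arXiv:cond-mat/0503647.

\bibitem{grima03} C. Grimaldi, T. Maeder, P. Ryser, and S. Str\"assler,
Phys. Rev. B {\bf 67}, 014205 (2003).

\bibitem{grima06} C. Grimaldi and I. Balberg, Phys. Rev. Lett. {\bf 96}, 066602
(2006).

\bibitem{johner} N. Johner, C. Grimaldi, I. Balberg, and P. Ryser,
Phys. Rev. B {\bf 77}, 174204 (2008).

\bibitem{fagg} A. Faggionato, {\it Scaling limit of the directional conductivity
of random resistor networks on simple point processes}, arXiv:2108.11258.

\bibitem{dmmy} I. Djankovi\'c, M. Markering, J. Miller, and Y. Yuan,
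arXiv:2604.14122.

\bibitem{ghl} C. Gu, T. Hutchcroft, and X. Li, arXiv:2611.30115.

\bibitem{kogut} P. M. Kogut and J. P. Straley, J. Phys. C {\bf 12}, 2151 (1979).

\bibitem{straley82} J. P. Straley, J. Phys. C {\bf 15}, 2343 (1982).

\bibitem{machta} J. Machta, R. A. Guyer, and S. M. Moore, Phys. Rev. B {\bf 33},
4818 (1986).

\bibitem{stenull} O. Stenull and H.-K. Janssen, Phys. Rev. E {\bf 64}, 056105
(2001).

\bibitem{ahl} V. Ambegaokar, B. I. Halperin, and J. S. Langer,
Phys. Rev. B {\bf 4}, 2612 (1971).

\bibitem{ledoussal} P. Le Doussal, Phys. Rev. B {\bf 39}, 881 (1989).

\bibitem{tyc} S. Ty\v{c} and B. I. Halperin, Phys. Rev. B {\bf 39}, 877 (1989).

\bibitem{cohn} R. M. Cohn, Proc. Am. Math. Soc. {\bf 1}, 316 (1950).

\bibitem{kesten} H. Kesten, Commun. Math. Phys. {\bf 109}, 109 (1987).

\bibitem{nolin} P. Nolin, Electron. J. Probab. {\bf 13}, 1562 (2008).

\bibitem{dmt} H. Duminil-Copin, I. Manolescu, and V. Tassion,
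Probab. Theory Relat. Fields {\bf 181}, 401 (2021).

\bibitem{dsv} M. Damron, A. Sapozhnikov, and B. V\'agv\"olgyi,
Ann. Probab. {\bf 37}, 2297 (2009).

\bibitem{gps} C. Garban, G. Pete, and O. Schramm, J. Eur. Math. Soc. {\bf 20},
1195 (2018).

\bibitem{prager} W. Prager and J. L. Synge, Q. Appl. Math. {\bf 5}, 241 (1947).

\bibitem{caputo} P. Caputo and D. Ioffe, Ann. Inst. H. Poincar\'e Probab.
Statist. {\bf 39}, 505 (2003).

\bibitem{marchant} J. Marchant and R. Gabillard, C. R. Acad. Sci. Paris B
{\bf 281}, 261 (1975).

\bibitem{straley77} J. P. Straley, Phys. Rev. B {\bf 15}, 5733 (1977).

\end{thebibliography}
\end{document}
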